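\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Kbar}{\overline{K}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ent}{ent}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On the entropy of a $p$-adic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of stable lattices in an absolutely irreducible $p$-adic representation has a well-defined exponential growth rate along every infinite algebraic extension of the coefficient field, with no restriction on wild ramification. We give a variational formula for this rate, and a single representation whose rates fill an interval. The proof goes through a limit theorem for $p$-adic volumes which does not use resolution of singularities.
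\end{abstract}

Let $K/\Q_p$ be a finite extension with residue field of order $q$, and let $\rho:G\rightarrow\GL_n(K)$ be a continuous, absolutely irreducible representation of a compact group. For a finite extension $E/K$, the $G$-stable $\cO_E$-lattices in $E^n$ fall into finitely many homothety classes. Their number $h(E)$ is the \emph{class number} of $\rho$ over $E$. Enlarging $E$ creates new lattices. For instance, after a sufficiently ramified extension there is one with semisimple reduction (see Section I.18 of \cite{Fei82} or Section 1 of \cite{Enn19}). The problem considered here is to find how fast $h(E)$ grows.

When the reduction of $\rho$ is multiplicity free, the stable lattices are described by linear inequalities \cite{Ple83} and the growth is polynomial. When $n=2$ they form a subtree of the Bruhat--Tits tree, studied in \cite{BC14}. The general case was taken up by Suh \cite{Suh21,Suh22}, who distinguished regular from irregular reduction and introduced an entropy to measure the growth in the irregular case. We borrow the word from him, although our normalization may differ. In an unramified tower, $h(E)$ is governed by point counts on fixed varieties over a finite field, so the Lang--Weil estimates apply. In a totally ramified tower the finite field is fixed and the varieties change. To our knowledge it has remained open whether $\log h(E)/[E:K]$ converges in such a tower for general $\rho$, and if so to what.

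Our main result (Theorem \ref{thm:main}) answers this for all $p$, $n$ and $\rho$. For every infinite algebraic extension $L/K$ the limit
\begin{equation*}
\ent_L(\rho)=\lim_{E\to L}\frac{\log_q h(E)}{[E:K]}
\end{equation*}
exists. If $L$ is infinitely ramified, then $q^{\ent_L(\rho)}$ is the supremum of the sizes of the analytic polydiscs in $\GL_n$, defined over $L$, that parametrize bases of stable lattices. The entropy is then either $0$ or at least $1/n$ (Proposition \ref{prop:bounds}). It can depend on $L$, and it need not be rational or even algebraic: for one two-dimensional representation over $\Q_2$, totally ramified towers give every real number in $[1/2,3/2]$ (Proposition \ref{prop:example}).

We deduce the main result from Theorem \ref{thm:volume}, on the volume of the set of $\cO_E$-points of an affine scheme with smooth generic fibre. The closest earlier work on such volumes is that of Jonsson and Nicaise \cite{JN20}. They obtain finer information, namely convergence of measures, but for ramified towers they assume a semistable or log smooth model. We use instead a function on the Berkovich space which is a variant of Temkin's K\"ahler seminorm \cite{Tem16}. It bounds volumes from above by a change of variables. The main point is to show that it also produces polydiscs, and for this we use a theorem of Gabber and Ramero on valuation rings. Section \ref{sec:prelim} contains the estimate that comes from their theorem, Section \ref{sec:volumes} treats volumes, and Section \ref{sec:applications} treats lattices.

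\subsection*{Notation}

We write $\cO$, $\varpi$ and $k$ for the ring of integers, a uniformizer and the residue field of $K$. Algebraic extensions of $K$ are taken inside a fixed algebraic closure $\Kbar$, with absolute value normalized by $|\varpi|=q^{-1}$. The letter $E$ always denotes a finite extension of $K$. It has degree $d_E$ and ramification index $e_E$ over $K$, uniformizer $\varpi_E$, and residue field $k_E$ of order $q_E$. Thus $q_E^{e_E}=q^{d_E}$. Haar measure on $E$ gives $\cO_E$ mass $1$, so multiplication by $z$ scales it by $|z|^{d_E}$.

An algebraic extension $L/K$ is \emph{infinitely ramified} if $|L^\times|$ is dense in $\mathbb{R}_{>0}$. The symbol $\lim_{E\to L}$ denotes the limit over the directed set of finite subextensions of $L/K$. When it exists, it can be computed along any tower with union $L$. Angle brackets, as in $E\langle T\rangle$, denote Tate algebras.

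\section{Preliminaries and a bound for Taylor coefficients}\label{sec:prelim}

In this section and the next, $R$ is a flat $\cO$-algebra of finite type and $\cY=\Spec R$. We assume that the generic fibre $Y$ is smooth and geometrically connected of dimension $N\geq1$, and we fix a nowhere vanishing $N$-form $\omega$ on $Y$. It defines a measure on each $Y(E)$. Let $\vol(E)$ be the measure of $\cY(\cO_E)$.

\begin{definition}\label{def:polydisc}
A \emph{polydisc in $\cY$ over $E$} is an $\cO$-algebra homomorphism $\varphi:R\rightarrow\cO_E\langle T_1,\ldots,T_N\rangle$ such that the induced map $\cO_{\Kbar}^N\rightarrow\cY(\cO_{\Kbar})$ is injective and
\begin{equation*}
\varphi^*\omega=u\,dT_1\wedge\cdots\wedge dT_N\quad\text{with }u\in E\langle T_1,\ldots,T_N\rangle^\times.
\end{equation*}
The unit $u$ has constant absolute value on $\cO_{\Kbar}^N$, and we call this value the \emph{size} of $\varphi$. For an algebraic extension $L/K$, let $r_L$ be the supremum of the sizes of all polydiscs over finite subextensions of $L$, or $0$ if there are none.
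\end{definition}

This is modelled on the Kobayashi--Eisenman volume of complex geometry. If there is a polydisc of size $s$ over $E_0$, the change of variables formula gives
\begin{equation}\label{eq:lower}
\vol(E)\geq s^{d_E}\quad\text{for all }E\supseteq E_0.
\end{equation}

Next put $A=R\otimes_{\cO}\Kbar$, which is a domain. Let $\cX$ be the set of multiplicative seminorms $f\mapsto|f|_x$ on $A$ that extend the absolute value of $\Kbar$ and are at most $1$ on $R$. It carries the topology of pointwise convergence, and it is compact, being closed in a product of compact intervals. We regard $\cY(\cO_{\Kbar})$ as a subset of $\cX$.

\begin{definition}\label{def:w}
For $t=(t_1,\ldots,t_N)\in A^N$ define $J_t\in A$ by $dt_1\wedge\cdots\wedge dt_N=J_t\,\omega$. For $x\in\cX$ put
\begin{equation*}
W_t(x)=\frac{|t_1\cdots t_N|_x}{|J_t|_x},\qquad w(x)=\inf_{t\in A^N}W_t(x),
\end{equation*}
where $W_t(x)=\infty$ if $|J_t|_x=0$. Let $\cX_L$ be the closure of $\cY(\cO_L)$ in $\cX$. Let $w_L$ be the supremum of $w$ on $\cX_L$, or $0$ if $\cX_L$ is empty.
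\end{definition}

The elements $J_t$ generate the unit ideal of $A$, so $w$ is finite everywhere. It is upper semicontinuous, and hence $w_L$ is finite.

The one deep input that we need is Theorem 6.5.20 of \cite{GR03}.

\begin{theorem}[Gabber--Ramero]\label{thm:GR}
Let $F/C$ be an extension of valued fields, with valuation rings $\cO_F\supseteq\cO_C$. If $C$ is algebraically closed, then the $\cO_F$-module $\Omega_{\cO_F/\cO_C}$ is torsion free.
\end{theorem}

The next lemma turns a bound on first derivatives into a bound on all Taylor coefficients. Simply iterating the first bound would lose a factor $|\alpha!|^{-1}$, and so a fixed factor in the radius of convergence. Here the loss disappears as $B\to1$.

\begin{lemma}\label{lem:taylor}
Let $F/\Kbar$ be a field extension with an absolute value extending that of $\Kbar$, and let $t_1,\ldots,t_N\in\cO_F$ be a transcendence basis. Put $\partial_i=\partial/\partial t_i$, and $\partial^{[\alpha]}=\partial^\alpha/\alpha!$ for a multi-index $\alpha$. Suppose that $B\geq1$ and $|\partial_if|\leq B|f|$ for all $i$ and all $f\in F$. Then
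\begin{equation*}
|\partial^{[\alpha]}f|\leq B^{2|\alpha|-1}|f|\quad\text{for all }f\in F\text{ and }\alpha\neq0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $b\in\Kbar$ satisfy $0<|b|\leq B^{-1}$. For $f\in\cO_F$, both sides of
\begin{equation*}
b\,df=\sum_{i=1}^N(b\,\partial_if)\,dt_i
\end{equation*}
are elements of $\Omega_{\cO_F/\cO_{\Kbar}}$. They agree after tensoring with $F$, so they are equal by Theorem \ref{thm:GR}. Consequently, if $D$ is an $\cO_{\Kbar}$-linear derivation from $\cO_F$ to any $\cO_F$-module and $D(t_i)=0$ for all $i$, then $bD=0$.

We show by induction on $|\alpha|$ that $\partial^{[\alpha]}\cO_F\subseteq b^{1-2|\alpha|}\cO_F$. For $|\alpha|=1$ this follows from the hypothesis. Let $|\alpha|\geq2$ and $I=b^{2-2|\alpha|}\cO_F$. For $f,g\in\cO_F$ the Leibniz rule gives
\begin{equation*}
\partial^{[\alpha]}(fg)-f\,\partial^{[\alpha]}g-g\,\partial^{[\alpha]}f=\sum_{\substack{\beta+\beta'=\alpha\\ \beta,\beta'\neq0}}\partial^{[\beta]}f\;\partial^{[\beta']}g,
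\end{equation*}
and the right hand side lies in $I$ by induction. So $\partial^{[\alpha]}$ induces a derivation $\cO_F\rightarrow F/I$. It kills each $t_i$, since $|\alpha|\geq2$. Hence $b\,\partial^{[\alpha]}\cO_F\subseteq I$, which completes the induction.

Finally, $|\Kbar^\times|$ is dense in $\mathbb{R}_{>0}$. We may therefore let $|b|$ tend to $B^{-1}$, and scale any nonzero $f$ by constants so that $|f|$ tends to $1$ from below.
\end{proof}

We will descend functions from $\Kbar$ to a subfield by means of the following standard fact.

\begin{lemma}\label{lem:basis}
Let $K\subseteq L\subseteq L'\subseteq\Kbar$ with $[L':L]=m<\infty$, and let $\lambda>1$. There is an $L$-basis $\beta_1,\ldots,\beta_m$ of $L'$ such that
\begin{equation*}
\max_j|c_j\beta_j|\leq\lambda\Big|\sum_jc_j\beta_j\Big|\quad\text{for all }c_1,\ldots,c_m\in L.
\end{equation*}
If $L/K$ is finite, this also holds with $\lambda=1$.
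\end{lemma}

\begin{proof}
Every $L$-linear form on $L'$ has the shape $z\mapsto\mathrm{Tr}(cz)$ and is therefore continuous. So all $L$-subspaces of $L'$ are closed. Choose the $\beta_j$ in turn, each outside the span $V$ of its predecessors and satisfying $|\beta_j|\leq\lambda^{1/m}\,\mathrm{dist}(\beta_j,V)$. Then $\max(|c\beta_j|,|v|)\leq\lambda^{1/m}|c\beta_j+v|$ for $c\in L$ and $v\in V$, and the inequality follows by induction. If $L/K$ is finite, the distances are attained.
\end{proof}

\section{Growth of volumes}\label{sec:volumes}

We first bound $\vol(E)$ in terms of $w_L$, and then bound $w_L$ in terms of $r_L$.

\begin{proposition}\label{prop:upper}
Let $L/K$ be algebraic and let $c>w_L$. There is a constant $C$ such that $\vol(E)\leq Cc^{d_E}$ for all $E\subseteq L$.
\end{proposition}

\begin{proof}
Every point of $\cX_L$ lies in an open set
\begin{equation*}
U=\{x\in\cX:\ |t_1|_x<s_1,\ \ldots,\ |t_N|_x<s_N,\ |J_t|_x>s\}
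\end{equation*}
with $t\in A^N$ and positive real numbers $s_i,s$ such that $s_1\cdots s_N/s<c$. Finitely many such sets cover $\cX_L$. It is therefore enough to bound the measure of $U(E)=U\cap\cY(\cO_E)$ for one of them. Fix generators of $R$, and write the $t_i$ as polynomials of degree at most $D$ in these generators, with coefficients in a finite extension $K'/K$.

Suppose first that the coefficients lie in $E$. Then $t:U(E)\rightarrow E^N$ is a local analytic isomorphism. Each point of $U(E)$ is isolated in its fibre under the algebraic map $t$. By B\'ezout's inequality, the fibres of $U(E)\rightarrow E^N$ have at most $C_0$ points, where $C_0$ depends only on $D$ and the chosen embedding of $Y$. The image has measure at most $(s_1\cdots s_N)^{d_E}$. The change of variables formula shows that $U(E)$ has measure at most
\begin{equation*}
C_0\,(s_1\cdots s_N/s)^{d_E}\leq C_0\,c^{d_E}.
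\end{equation*}

In general, take a basis $(\beta_j)$ of $EK'/E$ as in Lemma \ref{lem:basis}, with $\lambda=1$. Write $t_i=\sum_j\beta_jt_{ij}$, where the $t_{ij}$ have coefficients in $E$ and degree at most $D$. For $\mathbf{j}=(j_1,\ldots,j_N)$ put $t_{\mathbf{j}}=(t_{1j_1},\ldots,t_{Nj_N})$. Then
\begin{equation}\label{eq:expand}
J_t=\sum_{\mathbf{j}}\beta_{j_1}\cdots\beta_{j_N}\,J_{t_{\mathbf{j}}}.
\end{equation}
At a point of $U(E)$ we have $|t_{ij}|<s_i/|\beta_j|$ for all $i,j$, and $|J_{t_{\mathbf{j}}}|>s/|\beta_{j_1}\cdots\beta_{j_N}|$ for some $\mathbf{j}$. So $U(E)$ is covered by at most $[K':K]^N$ sets of the kind already treated, each with the same ratio $s_1\cdots s_N/s$.
\end{proof}

In the next proof we construct a polydisc around a generic point and then move it to a nearby classical point, in the spirit of Dwork's use of generic discs.

\begin{proposition}\label{prop:polydiscs}
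If $L/K$ is infinitely ramified, then $w_L\leq r_L$.
\end{proposition}

\begin{proof}
Let $x\in\cX_L$ with $w(x)>0$, and fix $\lambda>1$. We will construct a polydisc of size at least $\lambda^{-5N-1}w(x)$ over a finite subextension of $L$. Letting $\lambda\to1$ then proves the proposition.

The kernel $\mathfrak{p}$ of $|\cdot|_x$ is zero. Indeed, in characteristic zero the map $\mathfrak{p}A_{\mathfrak{p}}/\mathfrak{p}^2A_{\mathfrak{p}}\rightarrow\Omega_{A/\Kbar}\otimes\mathrm{Frac}(A/\mathfrak{p})$ is injective. If $\mathfrak{p}\neq0$, we could therefore find $t\in A^N$ with $t_1\in\mathfrak{p}$ and $J_t\notin\mathfrak{p}$, giving $W_t(x)=0$. So $x$ defines an absolute value on $F=\mathrm{Frac}(A)$.

\emph{Step 1: nearly optimal coordinates over $L$.} Choose $t'\in A^N$ with $W_{t'}(x)<\lambda w(x)$, and then $\lambda'>1$ with $\lambda'^NW_{t'}(x)<\lambda w(x)$. The tuple $t'$ is defined over a finite extension $L'/L$. Take a basis $(\beta_j)$ of $L'/L$ as in Lemma \ref{lem:basis} for $\lambda'$, and write $t'_i=\sum_j\beta_jt'_{ij}$ with $t'_{ij}\in R\otimes_{\cO}L$. The inequalities $|\beta_jt'_{ij}|\leq\lambda'|t'_i|$ hold on $\cY(\cO_L)$, and hence at $x$ by continuity. By the expansion \eqref{eq:expand}, one of the tuples $t=t'_{\mathbf{j}}$ satisfies
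\begin{equation*}
W_t(x)\leq\lambda'^NW_{t'}(x)<\lambda w(x).
\end{equation*}
Multiplying the $t_i$ by elements of $L^\times$ does not change $W_t$, so we may assume that $\lambda^{-1}<|t_i|_x<1$.

As $J_t\neq0$, the $t_i$ form a transcendence basis of $F/\Kbar$. Replacing $t_i$ by an element $f\in A$ multiplies $J_t$ by $\partial_if$. If $\partial_if\neq0$, the definition of $w$ therefore gives
\begin{equation*}
w(x)\leq W_t(x)\,\frac{|f|_x}{|t_i|_x\,|\partial_if|_x}.
\end{equation*}
Thus $|\partial_if|_x\leq\lambda^2|f|_x$ for all $f\in A$, and by the quotient rule for all $f\in F$. Lemma \ref{lem:taylor} now yields
\begin{equation}\label{eq:taylor}
|\partial^{[\alpha]}f|_x\leq\lambda^{4|\alpha|}|f|_x\quad\text{for all }f\in F\text{ and all }\alpha.
\end{equation}

\emph{Step 2: reduction to finitely many strict inequalities.} Let $E_0\subseteq L$ be a finite extension of $K$ over which $t$ is defined. The ring $S=(R\otimes_{\cO}E_0)[1/J_t]$ is \'etale over the polynomial ring $E_0[t]$. By Tag 00U9 of \cite{Sta} it has a presentation
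\begin{equation*}
S=E_0[t,Z_1,\ldots,Z_m]/(P_1,\ldots,P_m)
\end{equation*}
in which $\Delta=\det(\partial P_j/\partial Z_l)$ maps to a unit $\delta$ of $S$. Let $z_l\in S$ be the image of $Z_l$. After adding variables and equations, we may assume that some of the $z_l$ form a set of generators of $R$. Scale the remaining variables so that $|z_l|_x<1$, and then scale the $P_j$ so that their coefficients lie in $\cO_{E_0}$. On a neighbourhood of $x$ in $\cX$ we then have $|J_t|\neq0$, $|t_i|\leq1$ and $|z_l|\leq1$ for all $i$ and $l$. The absolute value of each element of $S$ is continuous on this neighbourhood.

Choose $\sigma\in|L^\times|$ with $\lambda^{-5}<\sigma<\lambda^{-4}$, and put $\theta=\lambda^4\sigma<1$. For a series $Q=\sum Q_\alpha T^\alpha$ over $S$ in $T=(T_1,\ldots,T_N)$, and $y$ near $x$, write $\|Q\|_y=\sup_\alpha|Q_\alpha|_y\,\sigma^{|\alpha|}$. The Taylor map
\begin{equation*}
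\tau:S\rightarrow S[[T]],\qquad\tau(f)=\sum_\alpha(\partial^{[\alpha]}f)\,T^\alpha
\end{equation*}
is a homomorphism of $E_0$-algebras with $\tau(t)=t+T$. Hence $P_j(t+T,\tau(z))=0$ and $\Delta(t+T,\tau(z))=\tau(\delta)$. By \eqref{eq:taylor} we have $\|\tau(f)-f\|_x\leq\theta|f|_x$ for all $f\in S$.

Let $\tilde z_l\in S[T]$ be the part of $\tau(z_l)$ of degree less than $M$. Then $\|\tilde z_l-\tau(z_l)\|_x\leq\theta^M$, again by \eqref{eq:taylor}. Polynomials with integral coefficients do not increase distances on the unit ball. So, for $M$ large enough, the inequalities
\begin{equation}\label{eq:open}
\|\tilde z_l-z_l\|_y<1,\quad
\|\Delta(t+T,\tilde z)-\delta\|_y<|\delta|_y,\quad
\|P_j(t+T,\tilde z)\|_y<|\delta|_y^2
\end{equation}
hold at $y=x$ for all $j$ and $l$. Fix such an $M$. The inequalities are strict and involve only finitely many elements of $S$, so they hold on a neighbourhood of $x$. Since $x\in\cX_L$, we may choose $y\in\cY(\cO_L)$ in the intersection of our two neighbourhoods, and such that $|J_t|_y<\lambda|J_t|_x$.

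\emph{Step 3: the polydisc through $y$.} Let $E_1\subseteq L$ be a finite extension of $E_0$ over which $y$ is defined and which contains an element $\xi$ with $|\xi|=\sigma$. Let $\mathcal{B}=E_1\langle T/\xi\rangle$, with its Gauss norm. Write $P(Z)$ for the vector with entries $P_j(t(y)+T,Z)$. Let $Z^0\in\mathcal{B}^m$ be obtained by evaluating the coefficients of $\tilde z$ at $y$, so that $\|Z^0\|\leq1$. Expand
\begin{equation*}
P(Z^0+H)=P(Z^0)+P'(Z^0)H+Q(H),
\end{equation*}
where $Q$ has coefficients of norm at most $1$ and only terms of degree at least $2$.

By \eqref{eq:open}, the matrix $P'(Z^0)$ is invertible over $\mathcal{B}$ and its inverse has norm at most $|\delta|_y^{-1}$. Moreover $\eta:=\|P(Z^0)\|/|\delta|_y<|\delta|_y\leq1$. The vector $P(Z^0)$ vanishes at $T=0$. Hence
\begin{equation*}
H\longmapsto-P'(Z^0)^{-1}\bigl(P(Z^0)+Q(H)\bigr)
\end{equation*}
maps the complete space $\{H\in\mathcal{B}^m:\|H\|\leq\eta,\ H|_{T=0}=0\}$ into itself, with Lipschitz constant at most $\eta/|\delta|_y<1$. Its fixed point satisfies $P(Z^0+H)=0$.

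We obtain a homomorphism $\varphi:S\rightarrow\mathcal{B}$ with $\varphi(t)=t(y)+T$ and $\varphi(z)=Z^0+H$, which specializes to $y$ at $T=0$. As $\|Z^0+H\|\leq1$, it maps $R$ into $\cO_{E_1}\langle T/\xi\rangle$. It is injective on points because $\varphi(t)=t(y)+T$. Finally $\varphi(J_t)$ is a unit, and
\begin{equation*}
\varphi^*\omega=\xi^N\varphi(J_t)^{-1}\,d(T_1/\xi)\wedge\cdots\wedge d(T_N/\xi).
\end{equation*}
So $\varphi$ is a polydisc over $E_1$, of size
\begin{equation*}
\frac{\sigma^N}{|J_t|_y}\geq\frac{\lambda^{-5N-1}}{|J_t|_x}\geq\lambda^{-5N-1}W_t(x)\geq\lambda^{-5N-1}w(x).\qedhere
\end{equation*}
\end{proof}

The two propositions combine as follows.

\begin{theorem}\label{thm:volume}
If $L/K$ is an infinitely ramified algebraic extension, then
\begin{equation*}
\lim_{E\to L}\vol(E)^{1/d_E}=r_L=w_L.
\end{equation*}
\end{theorem}

\begin{proof}
We have $d_E\to\infty$ as $E\to L$. By \eqref{eq:lower} and Propositions \ref{prop:upper} and \ref{prop:polydiscs},
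\begin{equation*}
r_L\leq\liminf_{E\to L}\vol(E)^{1/d_E}\leq\limsup_{E\to L}\vol(E)^{1/d_E}\leq w_L\leq r_L.\qedhere
\end{equation*}
\end{proof}

\section{Applications to stable lattices}\label{sec:Applications}\label{sec:applications}

We return to the representation $\rho$ of the introduction. Choose a basis in which $\cO^n$ is stable, and let $\Lambda\subseteq M_n(\cO)$ be the $\cO$-span of $\rho(G)$. By Burnside's theorem there is an integer $a\geq0$ with $\varpi^aM_n(\cO)\subseteq\Lambda$.

Let $g=(g_{ij})$ be the generic matrix. We take $R$ to be the $\cO$-subalgebra of $K[\GL_n]$ generated by the $g_{ij}$, by $\varpi^{an}/\det g$, and by the entries of $g^{-1}\gamma g$ for $\gamma$ in a basis of $\Lambda$. Its generic fibre is $\GL_n$, and we take $\omega=(\det g)^{-n}\bigwedge dg_{ij}$. From now on $\vol(E)$ and $r_L$ refer to this choice.

\begin{lemma}\label{lem:count}
For every $E$ we have $\frac14h(E)\leq\vol(E)\leq(ae_E+1)\,h(E)$.
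\end{lemma}

\begin{proof}
The form $\omega$ defines the Haar measure on $\GL_n(E)$ for which $\GL_n(\cO_E)$ has mass $\prod_{i=1}^n(1-q_E^{-i})\in[\frac14,1]$. The map $g\mapsto g\cO_E^n$ identifies $\cY(\cO_E)/\GL_n(\cO_E)$ with the set of stable sublattices of $\cO_E^n$ of colength at most $ane_E$.

Each homothety class of stable lattices has a unique member $M\subseteq\cO_E^n$ that is not contained in $\varpi_E\cO_E^n$. It contains $\varpi^aM_n(\cO_E)M=\varpi^a\cO_E^n$, so it belongs to the above set. Any member of the class that belongs to this set is $\varpi_E^jM$ with $0\leq j\leq ae_E$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\rho:G\rightarrow\GL_n(K)$ be a continuous, absolutely irreducible representation of a compact group.
\begin{enumerate}
\item For every infinite algebraic extension $L/K$, the limit
\begin{equation*}
\ent_L(\rho)=\lim_{E\to L}\frac{\log_qh(E)}{[E:K]}
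\end{equation*}
exists and is finite.
\item If $L$ is infinitely ramified, then $\ent_L(\rho)=\log_qr_L$. In particular $\ent_L(\rho)\leq\ent_{L'}(\rho)$ for all algebraic $L'\supseteq L$. If $L$ has finite ramification index $e$, then $\ent_L(\rho)\in\frac1e\Z$.
\item Put $s=\ent_{\Kbar}(\rho)$. For every $\epsilon>0$ there are a constant $C$ and a finite extension $K_\epsilon/K$ such that
\begin{align*}
h(E)&\leq Cq^{(s+\epsilon)[E:K]}&&\text{for all }E,\\
h(E)&\geq C^{-1}q^{(s-\epsilon)[E:K]}&&\text{for all }E\supseteq K_\epsilon.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:count}, $\log h(E)$ and $\log\vol(E)$ differ by $O(\log 2d_E)$, so we may replace $h(E)$ by $\vol(E)$ throughout. For infinitely ramified $L$, parts 1 and 2 then follow from Theorem \ref{thm:volume}. Part 3 follows from Proposition \ref{prop:upper} and \eqref{eq:lower}, since $w_{\Kbar}=r_{\Kbar}=q^s$.

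Suppose that $L$ has finite ramification index $e$. Then $L$ is unramified over a finite subextension $E_0$, and its residue field $k_L$ is infinite. Let $E_0\subseteq E\subseteq L$, and divide $\cY(\cO_E)$ according to the valuation $j\in\{0,\ldots,ane\}$ of $\det g$. Each part is cut out in $M_n(\cO_E)$ by polynomial congruence conditions modulo a power of $p$ that is independent of $E$. In Witt coordinates these become equations and inequations over $k_{E_0}$. Hence there are $k_{E_0}$-schemes $Y_j$ of finite type and integers $c_j$, independent of $E$, with
\begin{equation*}
\vol(E)=\sum_jq_E^{c_j}\,\#Y_j(k_E).
\end{equation*}

Discard the $j$ for which $Y_j(k_L)$ is empty; some remain, as $\vol(E)>0$. Let $Y'_j$ be the Zariski closure of $Y_j(k_L)$ in the base change of $Y_j$ to $k_L$. Its irreducible components have dense sets of rational points, so they are geometrically irreducible. They are defined over a finite subfield of $k_L$. By the Lang--Weil estimates \cite{LW54}, the ratio $\#Y_j(k_E)/q_E^{\dim Y'_j}$ is bounded above and away from zero as $E\to L$. Since $q_E=q^{d_E/e}$, the limit exists and equals $\frac1e\max_j(c_j+\dim Y'_j)$.
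\end{proof}

We next compare the entropy with the reduction of $\rho$. Let $m_1,\ldots,m_r$ be the multiplicities of the distinct composition factors of $\cO^n\otimes_{\cO}\bar k$, and put
\begin{equation*}
\kappa=\sum_{i=1}^r\lfloor m_i^2/4\rfloor.
\end{equation*}
Thus $\kappa=0$ exactly when the reduction is multiplicity free. We claim no novelty for the qualitative distinction between $\kappa=0$ and $\kappa>0$; compare \cite{Ple83,Suh21,Suh22}. The lower bound below uses a quantitative form of the rescaling in \cite{Fei82,Enn19}.

\begin{proposition}\label{prop:bounds}
If $L/K$ is infinitely ramified, then $\kappa/n\leq\ent_L(\rho)\leq a\kappa$.
\end{proposition}

\begin{proof}
Choose a basis of $\cO^n$ adapted to a composition series of the $\Lambda$-module $k^n$, so that $\Lambda$ is block upper triangular modulo $\varpi$. Let $c\in L$ satisfy $|\varpi|^{1/n}\leq|c|<1$, and let $E\subseteq L$ contain $c$. Multiply the basis vectors in the $j$th block by $c^j$, and let $M$ be the $\cO_E$-lattice spanned by the new basis. The $(i,j)$ block of each element of $\Lambda$ gets multiplied by $c^{j-i}$. As $c^n$ divides $\varpi$, all blocks off the diagonal become divisible by $c$. So $M$ is stable and
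\begin{equation*}
M/cM\cong V\otimes_k\cO_E/c,
\end{equation*}
where $V$ is the semisimplification of $k^n$.

Write $V=V_1\oplus V_2$, where a simple module of multiplicity $m$ in $V$ has multiplicity $\lfloor m/2\rfloor$ in $V_1$. Since $k$ is finite, simple modules remain multiplicity free over $\bar k$, and so $\dim_k\Hom_\Lambda(V_1,V_2)=\kappa$. The graphs of the elements of $\Hom_\Lambda(V_1,V_2)\otimes_k\cO_E/c$ give $|c|^{-\kappa d_E}$ stable lattices between $cM$ and $M$. They have the same index in $M$, so no two are homothetic. Letting $|c|$ tend to $|\varpi|^{1/n}$ proves the lower bound.

For the upper bound we may take $L=\Kbar$, by Theorem \ref{thm:main}. Let $K'/K$ be a finite unramified extension such that all simple modules of $\Lambda'=\Lambda\otimes_{\cO}\cO_{K'}$ are absolutely simple, and let $E\supseteq K'$. Write $1\in\Lambda'$ as a sum of orthogonal primitive idempotents. Those belonging to the $i$th simple module have rank $m_i$, and they are conjugate under $\Lambda'^\times$ to one of them, say $\varepsilon_i$. A stable lattice $M$ is therefore determined by $\varepsilon_1M,\ldots,\varepsilon_rM$. As in Lemma \ref{lem:count}, we may assume that $\varpi^a\cO_E^n\subseteq M\subseteq\cO_E^n$.

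The number of sublattices of $\cO_E^m$ with elementary divisors $\varpi_E^{\nu_1},\ldots,\varpi_E^{\nu_m}$ is at most a constant, depending only on $m$, times $q_E^{\sum_{i<j}|\nu_i-\nu_j|}$. For $0\leq\nu_i\leq ae_E$ the exponent is at most $ae_E\lfloor m^2/4\rfloor$, by convexity. Hence $h(E)=O\bigl((ae_E+1)^nq^{a\kappa d_E}\bigr)$.
\end{proof}

Finally we show that the dependence on $L$ in Theorem \ref{thm:main} cannot be removed. Let $K=\Q_2$ and
\begin{equation*}
\gamma=\begin{pmatrix}0&2\\1&0\end{pmatrix},\qquad\Lambda=\Z_2[\gamma]+8M_2(\Z_2).
\end{equation*}
The compact group $\Lambda^\times$ contains $1+\gamma$ and $1+8M_2(\Z_2)$, so it spans $\Lambda$. The inclusion $\rho_0:\Lambda^\times\rightarrow\GL_2(\Q_2)$ is therefore absolutely irreducible.

\begin{proposition}\label{prop:example}
For every real number $s\in[1/2,3/2]$ there is an infinite totally ramified extension $L/\Q_2$ with $\ent_L(\rho_0)=s$.
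\end{proposition}

\begin{proof}
Let $v$ be the valuation with $v(2)=1$. Call a totally ramified extension $E/\Q_2$ \emph{admissible} if it contains an element $b_E$ such that $s_E:=v(\sqrt2-b_E)$ lies in $[1/2,3/2)$ and $2d_Es_E$ is an odd integer. The field $\Q_2$ is admissible, with $b_E=0$ and $s_E=1/2$. A totally ramified extension of odd degree of an admissible field is admissible, with the same $b_E$ and $s_E$.

Let $E$ be admissible. Then $v(b_E)\geq1/2$. Since $s_E\notin v(E^\times)$, every $b\in E$ satisfies $v(\sqrt2-b)=\min(s_E,v(b-b_E))$. This is less than $v(2\sqrt2)=3/2$, so $v(\sqrt2+b)$ has the same value. Thus
\begin{equation}\label{eq:defect}
v(2-b^2)=2\min(s_E,v(b-b_E))<3.
\end{equation}
Every homothety class of lattices in $E^2$ has a unique representative $g\cO_E^2$ with $g=\left(\begin{smallmatrix}\varpi_E^j&b\\0&1\end{smallmatrix}\right)$, where $j\in\Z$ and $b\in E/\varpi_E^j\cO_E$. We have
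\begin{equation*}
g^{-1}\gamma g=\begin{pmatrix}-b&\varpi_E^{-j}(2-b^2)\\ \varpi_E^j&b\end{pmatrix}.
\end{equation*}
By \eqref{eq:defect}, this matrix is integral if and only if $0\leq j\leq2d_Es_E$ and $b\equiv b_E\bmod\varpi_E^{\lceil j/2\rceil}$. In that case $g$ and $8g^{-1}$ are integral, so the lattice is stable under all of $\Lambda$. Therefore
\begin{equation}\label{eq:exact}
h(E)=\sum_{j=0}^{2d_Es_E}2^{\lfloor j/2\rfloor}=2^{d_Es_E+3/2}-2.
\end{equation}

It remains to find an infinite tower of admissible fields along which $s_E\to s$. For $s=1/2$ take the fields $\Q_2(2^{1/3^i})$. For $s>1/2$ we start from $\Q_2$ and repeat the following step.

Let $E$ be admissible with $s_E<s$. Choose a totally ramified extension $E_1/E$ of odd degree containing an element $u$ with $(s_E+s)/2<v(u)<s$. Let $\beta$ be a root of
\begin{equation*}
\beta^2+u\beta=2-b_E^2.
\end{equation*}
The right hand side has valuation $2s_E<2v(u)$, so $v(\beta)=s_E\notin v(E_1^\times)$. Hence $E'=E_1(\beta)$ is a ramified quadratic extension of $E_1$. Put $b_{E'}=b_E+\beta$. Then $2-b_{E'}^2=(u-2b_E)\beta$, and since $v(u)<3/2\leq v(2b_E)$, this has valuation $v(u)+s_E<3$. The two factors $\sqrt2\pm b_{E'}$ have sum $2\sqrt2$, so their valuations are equal, and
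\begin{equation*}
s_{E'}=\tfrac12\bigl(v(u)+s_E\bigr).
\end{equation*}
Now $2d_{E'}s_{E'}=2d_{E_1}v(u)+2d_{E_1}s_E$ is odd, and $0<s-s_{E'}<\frac34(s-s_E)$. So $E'$ is admissible, and the resulting tower has $s_E\to s$. The proposition follows from \eqref{eq:exact} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:optimality}
Proposition \ref{prop:example} shows that $\log h(E)/[E:K]$ need not converge as $[E:K]\to\infty$, even among totally ramified extensions. It also shows that the supremum defining $r_L$ need not be attained, since the size of a polydisc is a rational power of $q$. Both bounds in Proposition \ref{prop:bounds} can be equalities. For the lower bound, take $\rho_0$ with $s=1/2$. For the upper bound, take $G=1+\varpi^aM_n(\cO)$ with $a\geq1$, for which every lattice between $\varpi^a\cO_E^n$ and $\cO_E^n$ is stable. We do not know whether the largest entropy $\ent_{\Kbar}(\rho)$ is always rational.
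\end{remark}

\end{document}
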